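\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{\bf Representation Theory and the Closed Toda Chain
over a $p$-adic Field:\\ An Exact Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Baxter operators of the closed $N$-particle Toda chain over a $p$-adic
field $F$ are shown to be commuting normal Hilbert--Schmidt operators. For
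coupling $|\kappa|\le1$ the asymptotic Bethe ansatz holds exactly: the
eigenfunctions are finite sums of wave functions of open chains, and each
eigenvalue is a sum of two local $\gamma$-factors. In particular, every
unitary supercuspidal representation of $GL(N,F)$ gives $N$ eigenfunctions.
For $N=2$ and $\val\kappa\ge3$ the ansatz is complete, so the whole spectrum
is described by two-dimensional representations of the Weil group.
\end{abstract}

\tableofcontents

\section{Introduction}

The wave functions of the open Toda chain are Whittaker functions.
Gerasimov, Kharchev and Lebedev \cite{GKL} used the Gelfand--Zetlin method to
identify this description with the one given by the Quantum Inverse
Scattering Method (QISM). They also pointed out that for systems of affine
type, such as the closed chain, Representation Theory had not produced
explicit wave functions.

Over $\mathbb R$ the closed chain is solved by the Baxter equation
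\cite{Gu,Sk,PG,KL}. Gluing together wave functions of open chains gives
Sutherland's asymptotic Bethe ansatz \cite{Su}. This is only an
approximation, and it is corrected by an infinite series in the coupling
constant \cite{NS,KT}.

The Baxter operator of Pasquier and Gaudin \cite{PG} makes sense over any
local field. It is an analogue, with wild ramification, of the Hecke operators
of Kontsevich \cite{Ko} and of Etingof, Frenkel and Kazhdan \cite{EFK}. Over
archimedean fields the spectrum of such operators is expected to be described
by differential equations. Over a $p$-adic field it is an open question what
takes their place; see the survey \cite{BK}.

We show that over a $p$-adic field the gluing needs no corrections. The
eigenfunctions are built from representations $\pi$ of $GL(N,F)$ itself, and
the eigenvalue of the Baxter operator $Q_\chi$ is
\[
\gamma(1,\pi\otimes\chi^{-1},\psi)
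+\xi^{-1}\chi(\kappa)\,\gamma(1,\pi^\vee\otimes\chi,\psi),
\]
where $(\pi,\xi)$ solves a system of Bethe equations. By the local Langlands
correspondence \cite{HT}, $\pi$ may be viewed as a representation of the Weil
group of $F$. Every irreducible unitary representation of dimension $N$
occurs, however ramified it is.

Our solution of the spectral problem is complete only for $N=2$. For $N\ge3$
we construct eigenfunctions but do not prove that they exhaust the spectrum.
We also allow at most one irreducible summand of dimension greater than one,
which is a restriction when $N\ge4$.

Several ingredients are borrowed. The commutation argument is that of
\cite{PG}, and the recursion in the number of particles is that of
\cite{Gi,GKLO}. The supercuspidal case uses theorems of Jacquet \cite{Ja},
Beuzart-Plessis \cite{BP}, and Bushnell and Kutzko \cite{BuK}. Our alternating
sums are modelled on Arthur's truncation \cite{Ar}. For unramified characters
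the Bethe equations have the form known from the lattice Bose gas \cite{vD}.
The main new step is Theorem \ref{supp}, a support theorem which is uniform in
the ramification.

Section 2 defines the operators and proves that their spectrum is discrete.
Section 3 treats the open chain. Section 4 contains the main results,
Theorems \ref{main} and \ref{compl}. Section 5 compares them with the real
case.

\section{Baxter operators over a $p$-adic field}
\subsection{Definitions and estimates}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\OO$,
uniformizer $\varpi$ and residue field of order $q$. Let $\psi$ be an additive
character which is trivial on $\OO$ but not on $\varpi^{-1}\OO$. Let $dx$ be
self-dual, and put $d^\times x=dx/|x|$. Characters of $F^\times$ are unitary.
For a quasi-character we write $|\chi|=|\cdot|^{\re\chi}$. Put
\[
\Gamma(\chi)=\int\psi(x)\chi(x)\,d^\times x=\gamma(1,\chi^{-1},\psi).
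\]
The integral is summed over the shells $|x|={\rm const}$ for $\re\chi>0$, and
is then continued meromorphically. Its only pole is $\chi=1$, and it has no
unitary zeros.

Put $T_n=(F^\times)^n$, $\langle x\rangle=\max(|x|,|x|^{-1})$ and
$\langle t\rangle=\prod\langle t_i\rangle$. A function $f$ on $T_n$ is
{\it tempered} if $\langle t\rangle^{-\epsilon}f\in L^2(T_n)$ for all
$\epsilon>0$. These norms define the topology on tempered functions. We call
$f$ {\it homogeneous} of degree $\omega$ if $f(ct)=\omega(c)f(t)$ for a
character $\omega$.

For $t\in T_{n+1}$ and $s\in T_n$ put $a_i=t_i/s_i$ and $b_i=s_i/t_{i+1}$.
Let $\Lambda_\chi$ be the operator with kernel
\begin{equation}\label{ker}
\chi\Big(\frac{t_1\cdots t_{n+1}}{s_1\cdots s_n}\Big)
\prod_{i=1}^n\psi(a_i)\psi(b_i)
\end{equation}
with respect to $d^\times s$. Deleting the factor $\chi(t_{n+1})\psi(b_n)$
gives the kernel of an operator $Q_\chi^+$. Deleting $\chi(t_1)\psi(a_1)$
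gives $Q_\chi^-$, and deleting both gives $Q^0_\chi$.

Fix $\kappa\in F^\times$. On the closed chain we extend the indices by
$t_{i+N}=t_i/\kappa$, and we put $y_i(t)=t_i/t_{i+1}$. Thus
$y_1\cdots y_N=\kappa$.

\begin{de}
Let $\HH$ be the space of functions on $T_N$ which are homogeneous of a fixed
degree $\omega$ and square integrable modulo dilations. The Baxter operator
and the cyclic shift are
\begin{gather*}
(Q_\chi f)(t)=\int_{T_N}\prod_{i=1}^N\chi(t_i/s_i)\,
\psi\Big(\frac{t_i}{s_i}+\frac{s_i}{t_{i+1}}\Big)\,f(s)\,d^\times s,\\
(Cf)(t)=f(t_2,\ldots,t_{N+1}).
\end{gather*}
\end{de}

All these integrals are understood weakly. We first integrate the kernel
against a test function $\prod g_i(t_i)$ with $g_i\in C_c^\infty(F^\times)$,
and then integrate over $s$. Each variable $t_i$ gives a factor of the form
\[
B(u,v)=\int g(t)\chi(t)\psi(u/t+vt)\,d^\times t .
\]
The critical points of $u/t+vt$ are non-degenerate, so stationary phase gives
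\begin{equation}\label{B}
|B(u,v)|\le {\rm const}\cdot\max(1,|u|,|v|)^{-1/2}.
\end{equation}
Hence, after testing, the factor $\psi(b_i)$ gives decay $|s_i|^{-1/4}$ as
$s_i\to\infty$, and $\psi(a_i)$ gives decay $|s_i|^{1/4}$ as $s_i\to0$. In
particular $Q_\chi f$ and $\Lambda_\chi f$ are defined for tempered $f$. Note
also that $B(u,v)=B(u,0)$ for small $v$, and $B(u,v)=B(0,v)$ for small $u$.

For $uv\ne0$ define the Bessel integral as a sum over shells:
\begin{equation}\label{K}
K_\nu(u,v)=\int\nu(c)\psi(u/c+vc)\,d^\times c=\nu(u/v)K_{\nu^{-1}}(u,v).
\end{equation}
Let $\nu$ be unitary and $0<\delta<1/4$. By (\ref{B}), this sum and all its
partial sums are bounded by ${\rm const}\cdot|uv|^{-\delta}$.

\begin{lem}\label{hs}
Let $\chi$ be a character, and let $f$ be tempered and homogeneous of degree
$\omega$. The operator $Q_\chi$ is Hilbert--Schmidt on $\HH$. Moreover
$Q_\chi f\in\HH$, and $\Lambda_\chi f$ is tempered and homogeneous. There are
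compactly supported $f_R\in L^2$ such that $f_R$, $Q_\chi f_R$ and
$\Lambda_\chi f_R$ converge to $f$, $Q_\chi f$ and $\Lambda_\chi f$ as
tempered functions.
\end{lem}
\pf Integrate first over the dilations of $s$. The kernel of $Q_\chi$ becomes
a function of modulus $|K_\nu(\sum a_i,\sum b_i)|$, where
$\nu=\omega\chi^{-N}$.

Consider a cell on which all $|t_i|$ and $|s_i|$ are fixed. There the $a_i$
are independent and uniformly distributed on their shells, and so are the
$b_i$. As $4\delta<1$, the mean of $|\sum a_i|^{-4\delta}$ is
$O(\|a\|^{-4\delta})$, where $\|a\|=\max|a_i|$. The same holds for $b$. We
have $y_i(t)=a_ib_i$ and $y_i(s)=b_ia_{i+1}$. By the Cauchy--Schwarz
inequality, the $L^2$ norm of the kernel on the cell is therefore at most
\[
{\rm const}\cdot(\|a\|\,\|b\|)^{-\delta}\le
{\rm const}\cdot(\|y(t)\|\,\|y(s)\|)^{-\delta/2},
\]
with a constant independent of $\kappa$. The relation $\prod y_i=\kappa$ gives
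$\langle y_i\rangle\le\langle\kappa\rangle^2\|y\|^N$. So the bound decreases
exponentially on the lattice of cells modulo dilations. This proves the
assertions about $Q_\chi$.

The operator $\Lambda_\chi$ is $\chi(t_{n+1})$ times the Baxter operator for
$n$ particles with $\kappa=t_1/t_{n+1}$. Our bound grows like
$\langle\kappa\rangle^{O(\delta)}$, and $\delta$ is arbitrarily small. Hence
$\Lambda_\chi f$ is tempered.

Finally, let $f_R$ be $f$ restricted to the set where $\langle s_1\rangle\le R$
and all $\langle s_i/s_1\rangle\le R$. The same estimates hold for partial
sums of (\ref{K}), so dominated convergence applies. \qed

\subsection{Commutation relations and the spectrum}

\begin{prop}\label{comm}
The operators $Q_\chi$ commute on $\HH$. If $\chi'$ is a character and
$\re\chi>0$ is small, then on tempered homogeneous functions
\begin{equation}\label{exch}
Q^+_\chi\Lambda_{\chi'}=\Gamma(\chi/\chi')\,\Lambda_{\chi'}Q_\chi^+ .
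\end{equation}
\end{prop}
\pf Integrating in the order $s_n,\ldots,s_1$ writes $Q_\chi^+$ as a product
of unimodular multiplications and one-variable convolutions. The Mellin
multipliers of the convolutions are values of $\Gamma$. They are bounded on
each set $\re\chi=e$ with $0<e\le1/2$, and unimodular for $e=1/2$. For small
$\re\chi>0$ it follows that $Q_\chi^+$ is bounded on $L^2$ with any weight
$\prod|t_i|^{w_i}$ whose exponents are small enough. Hence it is continuous on
tempered functions.

By Lemma \ref{hs}, it now suffices to check both relations on compactly
supported functions $f(u)$. We integrate over the intermediate variables $s_i$
first. This is justified by the bounds on partial sums, which are locally
square integrable in $(t,u)$.

Put $\nu=\chi'/\chi$, and
\[
\alpha_i=t_i+u_{i-1},\qquad
\beta_i=t_{i+1}^{-1}+u_i^{-1}=\frac{\alpha_{i+1}}{t_{i+1}u_i}.
\]
The kernel of $Q_\chi Q_{\chi'}$ is
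$\chi(\prod t_i)\chi'(\prod u_i)^{-1}\prod K_\nu(\alpha_i,\beta_i)$. The
product $\prod\alpha_i/\beta_i$ telescopes to $\prod t_i\prod u_i$. So
(\ref{K}) interchanges $\chi$ and $\chi'$.

For the left side of (\ref{exch}), take $t\in T_n$ and $u\in T_{n-1}$. The
kernel has the same form, with $\alpha_1=t_1$ and $\beta_n=0$. Its last factor
is $\Gamma(\nu^{-1})\nu(\alpha_n)$. Applying (\ref{K}) to the other factors
gives the kernel of the right side. \qed

\begin{te}\label{disc}
For every $N$ and $\kappa$, the space $\HH$ has an orthonormal basis of joint
eigenfunctions of $C$ and the $Q_\chi$. No eigenvalue is zero for all $\chi$,
and the joint eigenspaces are finite-dimensional.
\end{te}
\pf The unitary operator $C$ commutes with $Q_\chi$. A change of variables
gives $Q_\chi^*=\omega(-1)\chi((-1)^N/\kappa)\,Q_\chi C^{-1}$. So the $Q_\chi$
are commuting compact normal operators. It remains to show that their ranges
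span a dense subspace.

Apply $Q_\chi$ to a product of test functions, taking the conductor $m$ of
$\chi$ very large. The integral over $s_i$ vanishes unless $|t_i|$ or
$|t_{i+1}|^{-1}$ is at least ${\rm const}\cdot q^m$. Going around the chain,
we see that the $t_i$ are either all large or all small. In the first case all
$\psi(b_i)$ equal $1$, and in the second all $\psi(a_i)$ equal $1$.

Fix $r$ such that the test functions are invariant under $1+\varpi^r\OO$. For
large $m$, the function $\chi(x)\psi(x)$ has non-zero integral over only one
coset of this group. So each remaining integral is a dilation multiplied by
$\Gamma(\chi^{\pm1})$. Averaging over dilations, we obtain
$Q_\chi f=cf+c'Cf$ with $c\neq0$, for a set of $f$ spanning a dense subspace
of $\HH$. Twisting $\chi$ by $z^{\val}$ multiplies $c$ by $z^{-Nm}$ and $c'$
by $z^{Nm+\val\kappa}$. Hence $f$ lies in the span of the ranges. \qed

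\section{Wave functions of the open chain}
\subsection{Supercuspidal representations}

Let $\sigma$ be a supercuspidal representation of $GL(n,F)$, $n\ge2$, with
central character $\omega_\sigma$. Put
$\Gamma(\sigma)=\gamma(1,\sigma^\vee,\psi)$. Let $U$ be the upper
unitriangular group, and let $\theta(u)=\psi(\sum u_{i,i+1})$. For diagonal
$p$ put
\[
\Omega(\Phi,\psi;p)=\int_{U\times U}\Phi({}^tu_1\,p\,u_2)\,
\theta(u_1u_2)\,du_1du_2,\qquad
j_\Phi(p)=\prod_i|p_i|^{\frac{n+1}2-i}\,\Omega(\Phi,\psi;p).
\]
We recall four facts.
\begin{itemize}
\item[(a)] \cite{GJ} Every matrix coefficient $f$ of $\sigma$ satisfies
\[
\int f(hg)\psi(\tr h)|\det h|^{-\frac{n+1}2}\,dh=\Gamma(\sigma)f(g),
\]
where $dh$ is the additive measure. Only one value of $|\det h|$ contributes.

\item[(b)] \cite{Ja} Let $w$ be the antidiagonal permutation matrix. For a
test function $\Phi$ on $n\times n$ matrices put
$\check\Phi(X)=\int\Phi(Y)\psi(-\tr YwXw)\,dY$. Then, as an iterated integral,
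\begin{multline*}
\prod|x_i|^{n-i}\,\Omega(\check\Phi,\bar\psi;x)\\
=\int\prod|p_i|^{n-i}\,\Omega(\Phi,\psi;p)\,
\psi\Big(-\sum_{i\le n}p_ix_{n+1-i}+\sum_{i<n}\frac1{p_ix_{n-i}}\Big)
dp_n\cdots dp_1 .
\end{multline*}

\item[(c)] \cite[\S2]{BP} For $\Phi\in C_c^\infty(GL(n,F))$ we have
$\int|j_\Phi|^2d^\times p=\int|I_\rho(\Phi)|^2d\mu(\rho)<\infty$. Here
$I_\rho$ is the suitably normalized Bessel distribution of the tempered
representation $\rho$, and $\mu$ is the Plancherel measure.

\item[(d)] \cite{BuK} The representation $\sigma$ is compactly induced from an
open subgroup which is compact modulo the centre.
\end{itemize}

\begin{prop}\label{cusp}
Let $\sigma$ be unitary. There is a non-zero function $J_\sigma$ on $T_n$,
homogeneous of degree $\omega_\sigma$ and square integrable modulo dilations,
such that for small $\re\chi>0$
\[
Q_\chi^+J_\sigma=\Gamma(\chi\otimes\sigma^\vee)J_\sigma,\qquad
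Q^-_{\chi^{-1}}J_\sigma=\Gamma(\chi\otimes\sigma)J_\sigma .
\]
On its support,
\begin{equation}\label{hn}
|t_1\cdots t_k|^{1/k}>|t_{k+1}\cdots t_n|^{1/(n-k)}\qquad(0<k<n).
\end{equation}
In particular $|t_1|>|t_n|$ there.
\end{prop}
\pf Let $f$ be a coefficient of $\sigma^\vee$, and put $J_\sigma(t)=j_f(p)$
with $p_i=(-1)^i/t_i$. The restriction of $f$ to one value of $|\det|$ is a
test function. So $J_\sigma$ is square integrable by (c). Since $\sigma$ is
generic, (c) also shows that $J_\sigma\ne0$ for a suitable $f$.

Apply (b) to $\Phi=f\,\chi(\det)\,|\det|^{-(n+1)/2}$, one value of $|\det|$ at
a time, and compute $\check\Phi$ by (a). With $p_i'=-1/x_{n+1-i}$ the result is
\[
\Gamma(\chi\otimes\sigma^\vee)\,j_f(p')=\int j_f(p)\prod_i\chi(p_i/p_i')\;
\psi\Big(\sum_{i\le n}\frac{p_i}{p'_i}-\sum_{i<n}\frac{p'_{i+1}}{p_i}\Big)
d^\times p .
\]
In the variables $s_i=(-1)^i/p_i$ and $t_i=(-1)^i/p_i'$, this is the first
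eigenvalue equation. The iterated integral agrees with the weak one when
$\re\chi=1/2$, since both are then the same product of unitary operators.
Changing $\re\chi$ only rescales the term with given determinants.

The reflection $t_i\mapsto1/t_{n+1-i}$ interchanges $Q_\chi^+$ and
$Q^-_{\chi^{-1}}$. Up to conjugation by a diagonal sign matrix and a constant
factor, it replaces $f(g)$ by $f(wg^{-1}w)$, which is a coefficient of
$\sigma$. This gives the second equation.

A subgroup which is compact modulo the centre consists of similitudes of some
norm on $F^n$. By (d), $f$ is therefore a sum of coefficients, each supported
on the similitudes from a norm $\|\cdot\|'$ to a norm $\|\cdot\|$. Consider
one such coefficient. After translating by ${}^tU\times U$ we may assume that
$\|v\|=\max r_i|v_i|$ and $\|v\|'=\max r_i'|v_i|$.

Take the isometries of $\|\cdot\|$ in the lower unipotent radical of type
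$(i,n-i)$. By cuspidality, the left average of $f$ over this compact group is
zero. If $r_i\le r_{i+1}$, the character used in $\Omega$ is trivial on the
group, and so $j_f=0$. Thus $j_f\ne0$ forces $r_i>r_{i+1}$. In the same way it
forces $r_i'<r'_{i+1}$.

The principal minors of a similitude with factor $c$ satisfy
$|p_1\cdots p_k|\le c^k\prod_{i\le k}r_i'/r_i$, with equality for $k=n$. As
$r_i'/r_i$ is strictly increasing, (\ref{hn}) follows. \qed

\subsection{The cluster decomposition}

\begin{de}
A configuration $\pi$ is a finite set of distinct characters
$\chi_1,\ldots,\chi_m$, together with at most one unitary supercuspidal
representation $\sigma$ of some $GL(d,F)$, $d\ge2$. Its degree is $m+d$, or
$m$ if $\sigma$ is absent. Its wave function is
\[
J_\pi=\Lambda_{\chi_m}\cdots\Lambda_{\chi_1}J_\sigma .
\]
If $\sigma$ is absent, the recursion starts from $\chi_1(t_1)$. Subsets of
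$\pi$ inherit the order of the characters.
\end{de}
The function $J_\pi$ is tempered and homogeneous of degree
$\omega_\pi=\prod_{\alpha\in\pi}\omega_\alpha$, where $\omega_\chi=\chi$ for a
character. Put
\[
\Gamma(A,A')=\prod_{\alpha\in A,\ \alpha'\in A'}
\Gamma(\alpha^\vee\otimes\alpha').
\]
In every factor that occurs below, $\alpha$ or $\alpha'$ has degree one.
Propositions \ref{comm} and \ref{cusp}, with the reflection used above, give
\begin{equation}\label{open}
Q_\chi^+J_\pi=\Gamma(\pi,\chi)J_\pi,\qquad
Q_\chi^-J_\pi=\Gamma(\chi,\pi)J_\pi ,
\end{equation}
for small $\re\chi>0$ and small $\re\chi<0$ respectively.

Let $\pi$ have degree $n$. Bond $i$ joins the sites $i$ and $i+1$. A set
$S\subset\{1,\ldots,n-1\}$ of bonds cuts $t$ into blocks
$t^{(1)},\ldots,t^{(r)}$. Define
\begin{equation}\label{const}
J_{\pi,S}(t)=\sum_{\pi=A_1\sqcup\cdots\sqcup A_r}\ \prod_{k<l}\Gamma(A_k,A_l)
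\prod_kJ_{A_k}(t^{(k)}),\qquad
J_\pi^c=\sum_S(-1)^{|S|}J_{\pi,S}.
\end{equation}
The first sum is over ordered partitions in which the degree of $A_k$ is the
size of the $k$-th block. By inclusion and exclusion,
\begin{equation}\label{clus}
J_{\pi,S}=\sum_{I\cap S=\emptyset}J_\pi^I .
\end{equation}
Here $J_\pi^I$ is given by the first formula in (\ref{const}) for the
complement of $I$, with each $J_{A_k}$ replaced by $J_{A_k}^c$. We call the
blocks of $J_\pi^I$ {\it clusters}.

\begin{te}\label{supp}
The function $J_\pi^c$ vanishes when $|t_1|<|t_n|$. Hence $J_\pi^I$ is
supported on the set $\prod_{i\in I}|t_i/t_{i+1}|\ge1$.
\end{te}

The proof uses two lemmas. Read the indices of $a_j,b_j$ modulo $n$, and put
$y_j=b_ja_{j+1}$. For $S\subset\mathbb Z/n$ put
\[
k_S=\prod_{j\notin S}\psi(b_j)\psi(a_{j+1})\;
\prod_{j\in S}\big(\psi(a_{j+1})+\psi(b_j)-1\big).
\]

\begin{lem}\label{cut}
Suppose that $|\prod y_j|\le1$. For each proper subset $I\subset\mathbb Z/n$
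let $\Phi^I$ be supported on $\prod_{i\in I}|y_i|\ge1$. Put
$\Phi_S=\sum_{I\cap S=\emptyset}\Phi^I$. Then
$\sum_S(-1)^{|S|}k_S\Phi_S=0$ pointwise.
\end{lem}
\pf The coefficient of $\Phi^I$ contains the factor
$\prod_{j\notin I}(\psi(b_j)-1)(\psi(a_{j+1})-1)$. It vanishes unless
$|y_j|>1$ for every $j\notin I$. On the support of $\Phi^I$ this would give
$|\prod y_j|>1$. \qed

The individual terms of this identity have to be integrated with a
regularization. After testing in $t$, we insert $\langle s\rangle^{-\epsilon}$
and continue meromorphically to $\epsilon=0$. This operation is linear, and it
factors over blocks of variables.

\begin{lem}\label{block}
Assume Theorem \ref{supp} in degrees at most $n$. Let $\pi$ have degree $n$,
and let $\chi\notin\pi$ be a character. Then the regularized integrals satisfy
(\ref{open}), and $Q_\chi^0J_\pi=0$.
\end{lem}
\pf By (\ref{B}), divergence can come only from $s_n\to\infty$ when
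$\psi(b_n)$ is absent, or from $s_1\to0$ when $\psi(a_1)$ is absent. Expand
$J_\pi$ by (\ref{clus}).

If the cluster containing $n$ begins at some $i<n$, then $|s_n|\le|s_i|$. The
decay in $s_i$ then controls $s_n$. If $n$ is a cluster by itself, the
integrand depends on large $s_n$ only through a factor
$(\chi_l/\chi)(s_n)|s_n|^{-\epsilon}$ with $\chi_l\in\pi$. The variable $s_1$
is treated in the same way.

Thus the integral is a finite sum of absolutely convergent integrals
multiplied by geometric series. It is jointly holomorphic near $(\chi,0)$ in
the character and in $\epsilon$. Its value does not change if the $s_i$ are
rescaled in the factor $\langle s\rangle^{-\epsilon}$. Now (\ref{open})
follows by continuation in $\chi$.

For $n=1$ the last assertion says that a non-trivial character has regularized
integral zero. Let $n\ge2$. In the tested kernel of $Q_\chi^+$, replace the
factor $B_1(0,1/s_1)$ by $B_1(0,c/s_1)$, and call the resulting integral
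$M(c)$. This amounts to dilating $g_1$, so (\ref{open}) gives
\[
M(c)=\Gamma(\pi,\chi)\chi(c)^{-1}\int J_\pi(ct_1,t_2,\ldots,t_n)
\prod g_i(t_i)\,d^\times t .
\]
For small $c$, Theorem \ref{supp} shows that this is a combination of the
non-trivial characters $(\chi_l/\chi)(c)$.

Let $M_0$ be the tested value of $Q_\chi^0J_\pi$. The decomposition above shows
that $M(c)$ equals $B_1(0,0)M_0+o(1)$ plus a combination of the same
characters. Indeed, dominated convergence applies to everything except the
geometric tail in $s_1$, and that tail is computed by the substitution
$s_1\to cs_1$. A combination of non-trivial characters cannot have a non-zero
limit as $c\to0$. Choosing $g_1$ with $B_1(0,0)\ne0$ gives $M_0=0$. \qed

\noindent{\bf Proof of Theorem \ref{supp}.} We use induction on the degree.
For a single character there is nothing to prove. For a single supercuspidal
representation, $J^c_\sigma=J_\sigma$ and Proposition \ref{cusp} applies.

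Otherwise $J_\pi=\Lambda_\chi J_{\pi'}$, where $\pi'$ has some degree $n$.
Suppose $|t_1|<|t_{n+1}|$, so that $|\prod y_j|<1$. Apply Lemma \ref{cut} with
$\Phi^I=J_{\pi'}^I(s)$ if $n\notin I$, and $\Phi^I=0$ if $n\in I$. Multiply by
the character in (\ref{ker}), expand each $k_S$, and integrate over $s$.

A block of $s$ is acted on by $\Lambda_\chi$, $Q_\chi^+$, $Q_\chi^-$ or
$Q_\chi^0$, according as it retains both of its outer factors $\psi$, only the
left one, only the right one, or neither. By Lemma \ref{block}, a term
vanishes if some block retains neither. Each interior cut supplies at most one
factor. So the surviving terms are of two kinds.
\begin{itemize}
\item One block $A_k$ retains both factors, and becomes $A_k\cup\{\chi\}$. The
blocks before it retain their left factors, and those after it retain their
right factors. The number of blocks is unchanged.
\item One variable $t_j$, possibly $t_1$ or $t_{n+1}$, occurs only through
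$\chi(t_j)$, and forms a new block $\{\chi\}$. Again the earlier blocks retain
their left factors and the later ones their right factors. There is one more
block and one more minus sign.
\end{itemize}
In both cases an earlier block $A$ contributes $\Gamma(A,\chi)$, and a later
one contributes $\Gamma(\chi,A)$. These are exactly the terms of $J_\pi^c$ in
(\ref{const}), each occurring once. Hence $J_\pi^c(t)=0$. \qed

\section{Application to the closed chain}
\subsection{The Bethe ansatz}

Let $\pi$ be a configuration of degree $N$ with $\omega_\pi=\omega$, and let
$\xi\in\mathbb C^\times$. The {\it Bethe equations} are
\begin{equation}\label{bethe}
\xi^{\deg\alpha}=\omega_\alpha(\kappa)
\prod_{\alpha'\in\pi,\ \alpha'\ne\alpha}
\frac{\Gamma(\alpha,\alpha')}{\Gamma(\alpha',\alpha)}\qquad(\alpha\in\pi).
\end{equation}
Assume that they hold. For a non-empty $S\subset\mathbb Z/N$, choose an
integer $j$ whose class lies in $S$, and put
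\[
\Psi_S=\xi^jC^jJ_{\pi,(S-j)\setminus\{0\}} .
\]
This does not depend on $j$. Indeed, passing to the next $j$ moves the first
block $A$ to the end. The corresponding term of (\ref{const}) is multiplied by
\[
\xi^{\deg A}\,\omega_A(\kappa)^{-1}\,
\Gamma(\pi\setminus A,A)/\Gamma(A,\pi\setminus A),
\]
and this equals $1$ by the product of (\ref{bethe}) over $\alpha\in A$.

\begin{te}\label{main}
Let $|\kappa|\le1$, and let $(\pi,\xi)$ satisfy (\ref{bethe}). Then
\[
\Psi_{\pi,\xi}=\sum_{S\ne\emptyset}(-1)^{|S|+1}\Psi_S
\]
belongs to $\HH$. For every character $\chi$ we have
$Q_\chi\Psi_{\pi,\xi}=E(\chi)\Psi_{\pi,\xi}$, where
\begin{equation}\label{eig}
E(\chi)=\Gamma(\pi,\chi)+\xi^{-1}\chi(\kappa)\,\Gamma(\chi,\pi).
\end{equation}
The function $\Psi_{\pi,\xi}$ is non-zero if $\pi$ is a single supercuspidal
representation. In general it is non-zero for $|\kappa|\le c$, where $c>0$
depends only on $N$ and on the supercuspidal member of $\pi$, if there is one.
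\end{te}
\pf Write $\Psi=\Psi_{\pi,\xi}$. Since $C\Psi_S=\xi^{-1}\Psi_{S+1}$, we have
$C\Psi=\xi^{-1}\Psi$. For a proper subset $I$ with complement $I'$ put
\[
\Psi^I=\sum_{S\supset I'}(-1)^{|S|-|I'|}\Psi_S .
\]
Then $\Psi=\sum_I\Psi^I$ and $\Psi_S=\sum_{I\cap S=\emptyset}\Psi^I$. Also
$\Psi^I=\xi^jC^jJ_\pi^{I-j}$ for any $j\notin I$. By Theorem \ref{supp},
Lemma \ref{cut} applies, and it gives
\[
k_\emptyset\Psi(s)=\sum_{S\ne\emptyset}(-1)^{|S|+1}k_S\Psi_S(s).
\]
Let $\chi\notin\pi$. Multiply by $\prod\chi(t_i/s_i)$ and take regularized
integrals. The left side gives $Q_\chi\Psi$.

On the right there are as many blocks as cuts. By Lemma \ref{block} only two
terms of $k_S$ survive. In the first, every block retains its left factor, and
the result is $\Gamma(\pi,\chi)\Psi_S$. In the second, every block retains its
right factor. Since $\prod t_i=\kappa\prod t_{i+1}$, the result is
$\chi(\kappa)\Gamma(\chi,\pi)C\Psi_S$. Summing over $S$ gives
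$Q_\chi\Psi=E(\chi)\Psi$.

At $\chi=\chi_l\in\pi$ the factors $\Gamma(\chi/\chi_l)$ and
$\Gamma(\chi_l/\chi)$ have opposite residues. By (\ref{bethe}), $E$ is regular
there, and the equation extends by continuity. For highly ramified $\chi$, the
two terms of $E$ are monomials of different degrees in the unramified twist.
So $E\not\equiv0$, and Lemma \ref{hs} gives $\Psi\in\HH$.

If $\pi=\{\sigma\}$, then $\Psi=\sum_{j=0}^{N-1}\xi^jC^jJ_\sigma$. By
(\ref{hn}), the supports of $J_\sigma$ and $C^kJ_\sigma$ satisfy opposite
strict inequalities between $|t_1\cdots t_k|^{1/k}$ and
$|t_{k+1}\cdots t_N|^{1/(N-k)}$. So the summands have disjoint supports, and
$\Psi\ne0$.

In general let $d\ge0$ be the degree of the supercuspidal member $\sigma$. Let
$(t_1,\ldots,t_d)$ range over a compact open set on which $J_\sigma\ne0$. Let
$|t_{d+1}|<\cdots<|t_N|$ exceed these coordinates, each taking $N!$ consecutive
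values. For small $\kappa$, Theorem \ref{supp} shows that $\Psi^I$ vanishes on
this set whenever $I$ meets $\{d,\ldots,N\}$. So there $\Psi$ is $J_\sigma$
times a combination of $(N-d)!$ distinct characters of $(t_{d+1},\ldots,t_N)$,
with non-zero coefficients. These characters are linearly independent on the
set. \qed

\begin{ex}\rm
For $\pi=\{\sigma\}$ the only equation is $\xi^N=\omega(\kappa)$. Thus, for
every $|\kappa|\le1$, each supercuspidal representation with central character
$\omega$ gives $N$ orthogonal eigenfunctions.
\end{ex}

\begin{ex}\rm
Let $\chi_i=\eta_iz_i^{\val}$, where $\prod\eta_i=\omega$ and $\prod z_i=1$.
Suppose that $\eta_i/\eta_j$ has conductor $m_{ij}>0$ for $i\ne j$. Then
(\ref{bethe}) reads
\[
z_i^{\val\kappa}\prod_{j\ne i}(z_i/z_j)^{2m_{ij}}=c_i\xi,\qquad|c_i|=1 .
\]
For each root $\xi$ of $\xi^N=\omega(\kappa)$ this binomial system has
solutions, and all of them are unitary.
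\end{ex}

\subsection{Completeness for two particles}

Let $N=2$, and identify $f$ with the function $f(y,1)$. For any
quasi-characters with $\chi_1\chi_2=\omega$, the wave function of
$\pi=\{\chi_1,\chi_2\}$ is
\begin{equation}\label{J2}
J_\pi(y)=\int\psi(s+y/s)\chi_1(s)\chi_2(y/s)\,d^\times s .
\end{equation}
For $|y|\le1$ it equals
$\Gamma(\chi_2/\chi_1)\chi_1(y)+\Gamma(\chi_1/\chi_2)\chi_2(y)$.

\begin{te}\label{compl}
Let $N=2$ and $L=\val\kappa\ge3$. Let $(\pi,\xi)$ range over the solutions of
(\ref{bethe}) with $\omega_\pi=\omega$, where $\pi$ is a supercuspidal
representation or an unordered pair of distinct quasi-characters. Then the
functions $\Psi_{\pi,\xi}$ form an orthogonal basis of $\HH$. Their eigenvalues
are given by (\ref{eig}) and are pairwise distinct.
\end{te}
\pf We first show that the spectrum is simple. Put
$\hat f(\chi)=\int f\chi^{-1}d^\times y$. Then
\[
\chi(\kappa)\widehat{Q_{\chi'}f}(\chi)=\int\chi(\kappa)\,\chi'(s_1s_2)^{-1}
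K_{\chi'/\chi}(\kappa s_2,1/s_1)\,\psi(s_1+1/s_2)f(s)\,d^\times s ,
\]
where the integral is the limit over the truncations of Lemma \ref{hs}. By
(\ref{K}) it is symmetric in $\chi$ and $\chi'$. Hence a joint eigenfunction
with eigenvalue $E$ satisfies
\begin{equation}\label{sov}
\hat\Psi(\chi)={\rm const}\cdot\chi(\kappa)^{-1}E(\chi).
\end{equation}
So non-proportional eigenfunctions have distinct eigenvalues and are
orthogonal.

Next, divide the pairs into families $\chi_1=\eta_1z^{\val}$,
$\chi_2=\eta_2z^{-\val}$. We choose the $\eta_i$ unitary, and equal if they
agree on $\OO^\times$. Let $m$ be the larger of $1$ and the conductor of
$\eta_1/\eta_2$.

In (\ref{J2}), a shell with $|s|\ne|y/s|$ and $\max(|s|,|y/s|)=q^M>q^m$
contributes zero, as one sees by averaging over $1+\varpi^{M-1}\OO$. So for
$|y|>1$ only the powers $z^e$ with $|e|<2m$ occur. The restrictions of the
$J_\pi$ to $|y|>1$ therefore span a space of dimension at most $4m-1$. If
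$\eta_1=\eta_2$, the symmetry $z\to1/z$ reduces this bound to $2$. The space
lies in $L^2$, by the estimate of (\ref{K}) for unitary $z$.

It follows that the integrals in Lemma \ref{block} are rational in $z$. So that
lemma and the proof of (\ref{eig}) remain valid for non-unitary $z$.

For each family, let $V\subset\HH$ be spanned by three sets of functions:
\begin{itemize}
\item the restrictions of the $J_\pi$ to $|y|>1$;
\item their images under $C$, which are supported on $|y|<|\kappa|$;
\item the functions on $|\kappa|\le|y|\le1$ which transform under $\OO^\times$
by $\eta_1$ or $\eta_2$.
\end{itemize}
Every $\Psi_{\pi,\xi}$ of the family lies in $V$.

The Bessel functions of the tempered representations of $GL(2,F)$ are the
$J_\sigma$ and functions of the form (\ref{J2}) \cite{GGP}. By (c) they are
complete. This holds for each fixed $\omega$, since we may twist by unramified
characters. Hence the spaces $V$ and the functions $J_\sigma$, $CJ_\sigma$ span
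a dense subspace of $\HH$. The latter functions have the same span as the
$\Psi_{\sigma,\xi}$, which are mutually orthogonal by (c).

The $\Psi_{\pi,\xi}$ attached to different pairs are non-zero and
non-proportional on the region $|\kappa|\le|y|\le1$, because it contains at
least four shells. The $\Psi_{\sigma,\xi}$ vanish on that region. So it remains
to find at least $\dim V$ solutions of (\ref{bethe}) in each family.

Suppose $\eta_1\ne\eta_2$. Then $\dim V\le2(4m-1)+2(L+1)=2(L+4m)$. For each of
the two values of $\xi$, the equation is $z^{L+4m}={\rm const}$. This gives
$2(L+4m)$ solutions.

Suppose $\eta_1=\eta_2$. Then $\dim V\le4+(L+1)=L+5$. Since
$\Gamma(x^{\val})=(1-1/(qx))/(1-x)$, the equations are
\[
h(z):=z^{L+4}\,\frac{z^2-q}{qz^2-1}=\frac{\xi}{\eta_1(\kappa)}=\pm1 .
\]
On the unit circle $|h|=1$, and $h$ has winding number $L+2$. So each of the
values $\pm1$ is taken there at least $L+2$ times.

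On the real axis we have $h(1)=-1$, $h(\sqrt q)=0$ and $h(+\infty)=+\infty$.
Also, since $L\ge3$,
\[
h'(1)=2\,\frac{q+1}{q-1}-L-4<0 .
\]
So both values $\pm1$ are taken on $(1,\infty)$. By the symmetries $z\to-z$ and
$z\to1/z$, each is taken at four real points off the circle. Discard $z=\pm1$,
and identify $z$ with $1/z$. This leaves $(2(L+6)-2)/2=L+5$ solutions. \qed

\section{Connection with the QISM approach}

Over $\mathbb R$, the eigenvalue of the Baxter operator is a combination of two
meromorphic solutions of the Baxter equation. Each is a product of $N$ Gamma
functions, an exponential factor and an infinite determinant. The spectrum is
found by requiring that the poles cancel \cite{PG,KL,KT}.

Formula (\ref{eig}) has the same shape, with both determinants equal to $1$.
When $\pi$ consists of $N$ characters, the equations (\ref{bethe}) are again
the conditions for the poles to cancel. A supercuspidal member of $\pi$ has no
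counterpart in the usual real chain. It is a bound state of $d$ particles. It
produces no poles, and it scatters off a single particle $\chi$ with amplitude
$\Gamma(\sigma,\chi)/\Gamma(\chi,\sigma)$.

For $N=2$, formula (\ref{sov}) is the separation of variables. For general $N$
we expect a similar description of the whole spectrum, with arbitrary
semisimple representations of the Weil group in place of configurations. A
proof would require Theorem \ref{supp} for several supercuspidal members, and a
replacement for the dimension count in Theorem \ref{compl}. We have proved
neither.

\end{document}
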